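\documentclass[final,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Id}{{\bf I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\title{On the Smallest Eigenvalue of Random Matrices\\ with Arbitrary Column Covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kammoun and Alouini proved that the Gram matrix of $n$ independent Gaussian vectors of size $N$ has its smallest eigenvalue bounded away from zero, provided that $N/n$ stays below one and all the covariances are uniformly bounded above and below. This paper removes the conditions on the covariances. We compare the smallest eigenvalue, after any number of worst-case column erasures, from both sides with an explicit deterministic quantity. An uncertainty of $h$ in the number of erasures costs a factor $e^{O(n/h)}$, and we show that no function of the second moments can do better. For bounded covariances, we deduce a necessary and sufficient condition of Hall--Rado type for the smallest eigenvalue to stay away from zero. These results need only second moments and a small-ball bound on one-dimensional marginals. For zero-mean Gaussian columns we also find the exact exponent of the lower tail.
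\end{abstract}

\section{Introduction}
Consider an $N\times n$ random matrix $\bS_n$ with $N\le n$. If its entries are independent and identically distributed (i.i.d.), centered and of variance one, and if $N/n\to c<1$, then the smallest eigenvalue of $\frac1n\bS_n\bS_n^*$ tends to $(1-\sqrt c)^2$. This is due to Silverstein \cite{SIL85} for Gaussian entries, to Bai and Yin \cite{BAI93} under four moments, and to Tikhomirov \cite{TIK} under two. Chafa\"i and Tikhomirov \cite{CT} extended it to a class of isotropic columns with dependent entries.

In the generally correlated model of Wagner et al.\ \cite{WAG}, the columns are independent and the $i$-th one has its own covariance $\bO_i$. For Gaussian columns, Kammoun and Alouini \cite{KA} proved that the smallest eigenvalue stays away from zero almost surely if
\begin{equation}
0<\liminf\frac Nn\le\limsup\frac Nn<1,\qquad w_{\min}\Id\preceq\bO_i\preceq w_{\max}\Id
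\label{eq:KA}
\end{equation}
for fixed positive constants $w_{\min},w_{\max}$. They showed that the support of a deterministic equivalent avoids zero, and that no eigenvalue leaves this support. Zhuang et al.\ \cite{ZHU} extended the second step to non-centered columns that are affine images of i.i.d.\ variables with $4+\epsilon$ moments, with $\|\bO_i\|$ bounded and $\frac1N\tr\bO_i$ bounded below.

The sharpest Gaussian results come from the intrinsic freeness inequalities of \cite{BBV,BCSV}. Together with a variational formula of Parmaks{\i}z and van Handel \cite{PVH}, they locate the smallest eigenvalue up to $o(1)$ when $\max_i\|\bO_i\|=o(n/\log^3n)$ and $\frac1n\tr\bO_i$ and $\|\frac1n\sum_i\bO_i\|$ are bounded. Their error is additive and is governed by the largest covariance, so it is not small for strong low-rank covariances or for covariances of very different sizes.

Two other lines of work are close to ours. For square and nearly square matrices with independent entries of bounded variance, Rudelson and Zeitouni \cite{RZ} and Cook \cite{COOK} bound the smallest singular value under an expansion property of the variance profile, called broad connectivity. For i.i.d.\ columns, Koltchinskii and Mendelson \cite{KM} and Mourtada \cite{MOU} obtain lower bounds from small-ball assumptions when $N/n$ is small enough.

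Both applications put forward in \cite{KA} lead to covariances that violate \eqref{eq:KA}.

\paragraph{Multiple Input Single Output Channel}
Here $\bO_i$ describes the channel between a base station and user $i$, and zero-forcing inverts the Gram matrix. A user seen under a narrow angle has a covariance of low rank \cite{ADH}. Path loss makes the norms $\|\bO_i\|$ very unequal, and a line of sight adds a mean. Since users leave the cell, one also wants the Gram matrix to remain well invertible after some columns are erased, as for the erasure-robust frames of \cite{FM}.

\paragraph{Robust Statistics}
Given their textures, compound Gaussian observations are independent Gaussian vectors with different covariances. Heavy-tailed textures admit no bound $w_{\max}$, and the rejection of outliers erases columns in a way that depends on the data.

\medskip
We therefore ask what governs the smallest eigenvalue when nothing is assumed about the $\bO_i$. Theorem~\ref{th:main} answers with a two-sided non-asymptotic estimate, whose loss is optimal by Proposition~\ref{prop:opt}. For bounded covariances, Theorem~\ref{th:hall} replaces \eqref{eq:KA} by a condition that is necessary and sufficient. Our estimates concern orders of magnitude and tail exponents. They do not give the exact position of the edge, which \cite{BCSV,PVH} provide in their range.

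The proofs work with determinants instead of resolvents. They borrow the reweighting of columns by leverage scores from \cite{FOR,COH}, the comparison of a random determinant with its mean from Barvinok \cite{BAR}, and the capacity method for stable polynomials from Gurvits \cite{GUR}, in the form given in \cite{AOG,SV}. Replacing a supremum over vectors by a Gaussian average is in the spirit of \cite{OLI,MOU}.

\section{Problem statement and review of some results}
Let $1\le N\le n$, and let $\F=\mathbb R$ with $\beta=\frac12$, or $\F=\mathbb C$ with $\beta=1$. We consider
\[
\bS_n=[\bxi_1,\dots,\bxi_n],\qquad \bO_i=\E\,\bxi_i\bxi_i^*,
\]
where the $\bxi_i\in\F^N$ are independent and square integrable, and need not be centered. We write $\lambda_1(A)$ for the smallest eigenvalue of $A$, $\Pi_V$ for the orthogonal projection onto $V$, and $[n]=\{1,\dots,n\}$. The letters $C,c$ denote positive absolute constants, which may change from line to line. The following assumption is in force throughout.

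\begin{assumption}\label{ass:sb}
There is $K\ge1$ such that, for all $i$ and all $u\in\F^N$,
\[
\E\, e^{-|u^*\bxi_i|^2}\le K(1+u^*\bO_iu)^{-\beta}.
\]
\end{assumption}

This puts no restriction on the $\bO_i$, because it holds with $K=1$ for every Gaussian vector. A Gaussian vector may have any mean and any covariance; if $\F=\mathbb C$, it is circularly symmetric about its mean. Indeed, if $u^*\bxi_i$ has mean $m$ and variance $\sigma^2$, and $y=1+\sigma^2/\beta$, the left-hand side is $y^{-\beta}e^{-|m|^2/y}\le(y+|m|^2/\beta)^{-\beta}$. More generally, Assumption~\ref{ass:sb} follows from a small-ball bound $\PP(|u^*\bxi_i|^2<x\,u^*\bO_iu)\le K'x^\beta$, $x>0$. Hence it holds for all real log-concave vectors with an absolute constant \cite{CW}.

In asymptotic statements, $N$ and the columns depend on $n$, while $K$ is fixed. The next assumption is used only in Theorem~\ref{th:hall}.

\begin{assumption}\label{ass:bd}
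$w_{\max}=\sup_n\max_i\|\bO_i\|<\infty$.
\end{assumption}

For an integer $0\le j\le n$, the smallest eigenvalue after $j$ erasures is
\[
\lambda^{(j)}=\min_{J\subset[n],\,|J|\le j}\ \lambda_1\Big(\frac1n\sum_{i\notin J}\bxi_i\bxi_i^*\Big).
\]
Thus $\lambda^{(0)}=\lambda_1(\frac1n\bS_n\bS_n^*)$.

For weights $t\in[0,1]^n$, put $M(t)=\sum_it_i\bO_i$. The deterministic equivalent of \cite{WAG,KA} is defined by the equations
\[
\delta_i(z)=\frac1n\tr\bO_i\Big(\frac1n\sum_{l}\frac{\bO_l}{1+\delta_l(z)}-z\Id\Big)^{-1}.
\]
At $z=0$, with $t_i=1/(1+\delta_i)$, they read $t_i\tr\bO_iM(t)^{-1}=1-t_i$. So a column receives a small weight only when its leverage $t_i\tr\bO_iM(t)^{-1}$ is close to one.

For general covariances, the solution of these equations does not predict $\lambda^{(0)}$. Take $n=2N$ and $\bO_{2r-1}=\bO_{2r}=Ne_re_r^*$, where $(e_r)$ is the canonical basis. The solution is the same as for $\bO_i=\Id$, yet the zero-mean Gaussian Gram matrix is diagonal and $\lambda^{(0)}\to0$. We shall instead use all the weights that obey the leverage rule up to a given defect.

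Suppose that $\sum_i\bO_i\succ0$. For a unit vector $v$, let $P_v$ be an $N\times(N-1)$ isometry onto $v^\perp$, and write $A^v=P_v^*AP_v$. For $t\in(0,1]^n$, define the leverages and the defect by
\[
\ell_i(v,t)=t_i\tr\bO_i^v\big(M(t)^v\big)^{-1},\qquad
\df(v,t)=\sum_{i:\,t_i<1}\big(1-\ell_i(v,t)\big)_+ .
\]
For real $0\le k\le n$, set
\begin{equation}
\Lambda_k=\inf\Big\{\frac{1}{n\,v^*M(t)^{-1}v}\ :\ \|v\|=1,\ t\in(0,1]^n,\ \df(v,t)\le k\Big\}.
\label{eq:Lambda}
\end{equation}
If $\sum_i\bO_i$ is singular, we set $\Lambda_k=0$. If $N=1$, empty traces are $0$ and empty determinants are $1$.

We have $\sum_i\ell_i(v,t)=N-1$. Writing $M=M(t)$, we also have
\begin{equation}
\frac1{v^*M^{-1}v}=\min_{v^*u=1}u^*Mu\ \ge\ \lambda_1(M),\qquad
\ell_i(v,t)\le t_i\tr\bO_iM^{-1},
\label{eq:facts}
\end{equation}
the last inequality because $P_v(M^v)^{-1}P_v^*\preceq M^{-1}$.

For example, if $N=1$, then $n\Lambda_k$ is the sum of the $\bO_i$ without the $\lfloor k\rfloor$ largest. For any $N$, a defect of at most $k$ allows at most $N-1+k$ weights below one. Therefore
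\begin{equation}
\bO_i\succeq w_{\min}\Id\ \text{ for all }i\quad\Longrightarrow\quad
\Lambda_k\ge w_{\min}\frac{n-N+1-k}{n}.
\label{eq:wmin}
\end{equation}

\section{Main results}
We begin with bounded covariances. By Rado's theorem \cite{RADO}, zero-mean Gaussian columns span $\F^N$ almost surely if and only if, for every subspace $V$, at least $\dim V$ of the $\bO_i$ do not vanish on $V$. A quantitative form of this condition characterizes the conclusion of \cite{KA}.

\begin{theorem}\label{th:hall}
Under Assumptions \ref{ass:sb} and \ref{ass:bd}, the following are equivalent.
\begin{enumerate}
\item[(i)] $\liminf_n\lambda^{(0)}>0$ almost surely.
\item[(ii)] $\liminf_n\E\lambda^{(0)}>0$.
\item[(iii)] There is $\delta>0$ such that, for all large $n$ and every subspace $V\ne\{0\}$ of $\F^N$,
\begin{equation}
\#\{i:\ \tr\bO_i\Pi_V\ge\delta\dim V\}\ \ge\ \dim V+\delta n .
\label{eq:hall}
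\end{equation}
\item[(iv)] There are $a,A>0$ such that $\PP(\lambda^{(0)}<x)\le(Ax)^{an}$ for all large $n$ and all $x>0$.
\end{enumerate}
If the $\bO_i$ are diagonal, it suffices to test \eqref{eq:hall} on coordinate subspaces.
\end{theorem}

Condition \eqref{eq:hall} follows at once from \eqref{eq:KA}, but it allows all the $\bO_i$ to be singular. In the diagonal case, it is a rectangular counterpart of the broad connectivity of \cite{RZ}. Theorem~\ref{th:hall} is deduced in Appendix~\ref{app:hall} from our main result, in which the $\bO_i$ are arbitrary.

\begin{theorem}\label{th:main}
Let Assumption \ref{ass:sb} hold. Let $j\in[0,n]$ be an integer, $k\in[0,n]$ a real number and $0<s\le1$.
\begin{enumerate}
\item If $k>j$, then
\begin{equation}
\PP\big(\lambda^{(j)}<s\Lambda_k\big)\le(CK)^n\,s^{(k-j)/12}.
\label{eq:lower}
\end{equation}
If moreover the columns are Gaussian, then for every $0<\epsilon<1$,
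\begin{equation}
\PP\big(\lambda^{(j)}<s\Lambda_k\big)\le(C/\epsilon^3)^n\,s^{(1-\epsilon)\beta(k-j)}.
\label{eq:lowerG}
\end{equation}
\item If $k<j+1$, then
\begin{equation}
\PP\big(\lambda^{(j)}>\Lambda_k/s\big)\le(CK)^n\,s^{(j+1-k)/45}.
\label{eq:upper}
\end{equation}
\end{enumerate}
In particular, for $0<h\le\min(j+1,n-j)$, with probability at least $1-2e^{-n}$,
\begin{equation}
(2K)^{-Cn/h}\,\Lambda_{j+h}\ \le\ \lambda^{(j)}\ \le\ (2K)^{Cn/h}\,\Lambda_{j+1-h}.
\label{eq:sandwich}
\end{equation}
\end{theorem}

\begin{proof}
We use regularized leverages. For $\eta>0$ and $t\in[0,1]^n$, let
\[
\ell_i^\eta(v,t)=t_i\tr\bO_i^v\big(M(t)^v+\eta\Id\big)^{-1}.
\]
The probabilistic input for part 1 is the next proposition, proved in Section~\ref{sec:unif}. It says that a vector cannot be almost orthogonal to all the columns if it has a large second moment on columns whose leverage is below one.

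\begin{proposition}\label{prop:unif}
Fix a unit vector $v$, numbers $\eta,r>0$, and $t\in[0,1]^n$ such that $\ell_i^\eta(v,t)\le1$ for all $i$. Put
\[
\Phi(u)=\prod_{i=1}^n(1+t_iu^*\bO_iu)^{1-\ell_i^\eta(v,t)},\qquad
Q(u)=\sum_{i=1}^nt_i|\bxi_i^*u|^2+\eta\|P_v^*u\|^2,
\]
and $W=\sup\{\Phi(u)^\beta e^{-Q(u)}:\ v^*u=r\}$. Let $0<\alpha<1$. Let $p=1$, or let $p\ge1$ be arbitrary if the columns are Gaussian. Then
\[
\E W^\gamma\le\Big(\frac{CKp}{1-\alpha}\Big)^n,\qquad\text{where}\quad\frac1\gamma=\frac1\alpha+\frac1p .
\]
\end{proposition}

The weights for which $\Phi(u)$ is large depend on $u$. A net of weights would have a size depending on the $\bO_i$. We avoid this by discretizing the leverages instead.

\begin{lemma}\label{lem:net}
Let $j<k$ and $\Lambda_k>0$, and let $m\ge1$ be an integer. Fix a unit vector $v$, $\eta>0$, and $J\subset[n]$ with $|J|\le j$. There is a set $\mathcal T\subset[0,1]^n$ with at most $(e(m+1))^n$ elements and the following properties. Every $t\in\mathcal T$ vanishes on $J$ and satisfies $\ell_i^\eta(v,t)\le1$ for all $i$. For every $u$ with $v^*u=1$, some $t\in\mathcal T$ satisfies
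\begin{equation}
\sum_{i:\ t_iu^*\bO_iu\ge\Lambda_k/2}\big(1-\ell_i^\eta(v,t)\big)\ \ge\ k',\qquad k'=\frac m{m+1}(k-j).
\label{eq:net}
\end{equation}
\end{lemma}

\begin{proof}
We omit $v$ from the notation. For $\tau,\theta\in[0,1]^n$, consider the set of $t$ with $0\le t_i\le\tau_i$ and $\ell_i^\eta(t)\le\theta_i$ for all $i$. It is compact and contains $0$. Since $\ell_i^\eta$ is nonincreasing in $t_l$ for $l\ne i$, it is closed under coordinatewise maxima. So it has a greatest element $t[\tau,\theta]$. If the $i$-th coordinate of this element is less than $\tau_i$, then its $i$-th leverage equals $\theta_i$, since otherwise that coordinate could be increased.

Let $\rho=(k-j)/((m+1)n)$. We take for $\mathcal T$ the set of all $t[{\bf 1}_{J^c},{\bf 1}-\rho b]$, where $b$ has nonnegative integer coordinates, $\sum_ib_i=mn$ and $\rho b_i\le1$. Then $|\mathcal T|\le\binom{(m+1)n}{n}\le(e(m+1))^n$.

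Given $u$ with $v^*u=1$, put $\tau_i=0$ on $J$ and $\tau_i=\min\{1,\Lambda_k/(2u^*\bO_iu)\}$ outside $J$. Let $t=t[\tau,{\bf 1}]$, so that $u^*M(t)u\le n\Lambda_k/2$. We claim that
\begin{equation}
\sum_{i:\,t_i<1}\big(1-\ell_i^\eta(t)\big)\ge k .
\label{eq:claim}
\end{equation}
Suppose not, and replace the zero coordinates of $t$ by small positive numbers. By continuity, the new weights $t'$ satisfy $\sum_{t_i'<1}(1-\ell_i^\eta(t'))_+<k$ and $u^*M(t')u<n\Lambda_k$. As $\ell_i\ge\ell_i^\eta$, their defect is less than $k$. By \eqref{eq:facts}, this contradicts \eqref{eq:Lambda}.

In \eqref{eq:claim}, the indices in $J$ contribute at most $j$, and those with $t_i<\tau_i$ contribute nothing. Hence the set $I=\{i\notin J:\ t_i=\tau_i<1\}$ contributes at least $k-j$. On $I$ we have $t_iu^*\bO_iu=\Lambda_k/2$. Moreover,
\[
\sum_{i\in I}\big\lfloor(1-\ell_i^\eta(t))/\rho\big\rfloor\ge(m+1)n-n=mn .
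\]
We can therefore choose $b$ as above, supported on $I$, with $\ell_i^\eta(t)\le1-\rho b_i$ for all $i$. By maximality, $\tilde t=t[{\bf 1}_{J^c},{\bf 1}-\rho b]$ satisfies $\tilde t\ge t$. Thus $\tilde t_iu^*\bO_iu\ge\Lambda_k/2$ on $I$, and $\sum_{i\in I}(1-\ell_i^\eta(\tilde t))\ge\rho mn=k'$.
\end{proof}

We now prove part 1, for which we may assume $\Lambda_k>0$. Take $\eta=ns\Lambda_k$ and $r=(s\Lambda_k)^{-1/2}$. Let $\mathcal N$ be a $1$-net of the unit sphere of $\F^N$ with $|\mathcal N|\le9^N$.

Suppose that $\lambda^{(j)}<s\Lambda_k$. Then $\sum_{i\notin J}|\bxi_i^*u_0|^2<ns\Lambda_k$ for some $|J|\le j$ and some unit vector $u_0$. Choose $v\in\mathcal N$ with $\|u_0-v\|\le1$, so that $|v^*u_0|\ge\frac12$. The vector $u=u_0/(v^*u_0)$ satisfies $v^*u=1$ and $\|u\|\le2$. For the weights $t$ given by \eqref{eq:net},
\[
Q(ru)\le r^2(4ns\Lambda_k+4\eta)=8n,\qquad
\Phi(ru)\ge\Big(1+\frac1{2s}\Big)^{k'}\ge(2s)^{-k'}.
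\]
So $W\ge e^{-8n}(2s)^{-\beta k'}$ for one of at most $9^N2^n(e(m+1))^n$ deterministic pairs $(v,t)$. Since $k'\le n$, Proposition~\ref{prop:unif} and Markov's inequality give
\[
\PP\big(\lambda^{(j)}<s\Lambda_k\big)\le\Big(\frac{CKpm}{1-\alpha}\Big)^ns^{\gamma\beta k'}.
\]
The choice $p=m=1$, $\alpha=\frac12$ gives $\gamma=\frac13$ and \eqref{eq:lower}. In the Gaussian case, the choice $p=m=\lceil4/\epsilon\rceil$, $\alpha=1-\epsilon/4$ gives $\gamma m/(m+1)\ge1-\epsilon$ and \eqref{eq:lowerG}.

Part 2 rests on the following proposition, proved in Section~\ref{sec:null}.

\begin{proposition}\label{prop:null}
Suppose that $\sum_i\bO_i\succ0$ and $\df(v,t)\le k<j+1$, and put $\sigma=1/(v^*M(t)^{-1}v)$. Then, for $0<s\le1$,
\[
\PP\big(n\lambda^{(j)}>\sigma/s\big)\le(CK)^ns^{(j+1-k)/45}.
\]
\end{proposition}

Letting $\sigma$ decrease to $n\Lambda_k$ along a minimizing sequence in \eqref{eq:Lambda}, we get \eqref{eq:upper}. If $\sum_i\bO_i$ is singular, then $\lambda^{(j)}=0$ almost surely and there is nothing to prove. Finally, \eqref{eq:sandwich} follows by taking $s=(2K)^{-Cn/h}$ with $C$ large.
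\end{proof}

By \eqref{eq:wmin} and \eqref{eq:lower}, the conclusion of \cite{KA} holds for all columns satisfying Assumption~\ref{ass:sb}, with no upper bound on the $\bO_i$. That conclusion also survives a small proportion of erasures. In this stable form it can be characterized for all covariances.

\begin{corollary}\label{cor:erase}
Under Assumption \ref{ass:sb} alone, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $0<\delta<1$, $\liminf_n\lambda^{(\lfloor\delta n\rfloor)}>0$ almost surely.
\item[(ii)] For some $0<\delta<1$, $\liminf_n\Lambda_{\delta n}>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $R=(2K)^{C/\delta}$. By Theorem~\ref{th:main} and the Borel--Cantelli lemma, almost surely for all large $n$ we have $\lambda^{(\lfloor\delta n\rfloor)}\le R\Lambda_{\delta n/2}$ and $\lambda^{(\lfloor\delta n/2\rfloor)}\ge\Lambda_{\delta n}/R$.
\end{proof}

The last two statements concern sharpness and are proved in Appendix~\ref{app:sharp}. The first shows that, for every zero-mean Gaussian model, the exponents in \eqref{eq:lowerG} approach the true one.

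\begin{corollary}\label{cor:exp}
Fix $N$, $n$ and zero-mean Gaussian columns. Let $n(V)$ be the number of $i$ such that $\bO_i\Pi_V\ne0$, and let $\kappa=1+\min_{V\ne\{0\}}(n(V)-\dim V)$. If $\kappa\le0$, then $\lambda^{(0)}=0$ almost surely. Otherwise $\Lambda_k>0$ for all $k<\kappa$, and
\[
\lim_{x\downarrow0}\frac{\log\PP(\lambda^{(0)}\le x)}{\log x}=\beta\kappa .
\]
\end{corollary}

One would most like to determine $\lambda^{(0)}$ from the $\bO_i$ up to a constant factor, without erasures. This is impossible, even for Gaussian columns.

\begin{proposition}\label{prop:opt}
Let $j\ge0$ and $L\ge1$ be integers, $n=16(j+1)L$ and $N=n/4+1$. There are two complex Gaussian models with the same matrices $\bO_1,\dots,\bO_n$ such that
\[
\E\lambda^{(0)}\le Le^{-L/4}\ \text{ in the first},\qquad
\PP(\lambda^{(j)}\ge c)\ge1-4(0.97)^L\ \text{ in the second}.
\]
\end{proposition}

To compare this with Theorem~\ref{th:main}, let $\Theta$ be any function of $j$ and the $\bO_i$. Suppose that, in every Gaussian model, each of the inequalities $\lambda^{(0)}\ge\Theta/R$ and $\lambda^{(j)}\le R\,\Theta$ holds with probability at least $\frac12$. For large $L$, the two models force $R^2\ge ce^{L/4}/L$, and hence $R\ge e^{cn/(j+1)}$. Theorem~\ref{th:main} attains $R=e^{Cn/(j+1)}$ with $\Theta=\Lambda_{(j+1)/2}$.

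The case $j=0$ also shows that, without Assumption~\ref{ass:bd}, no condition on the $\bO_i$ is equivalent to (i) of Theorem~\ref{th:hall}. The two models have nonzero means. For zero-mean Gaussian columns with unbounded covariances, we do not characterize (i) itself, but only its stable form in Corollary~\ref{cor:erase}.

\section{Estimates for fixed weights}
This section proves Propositions \ref{prop:unif} and \ref{prop:null}. Both proofs use two lemmas from Appendix~\ref{app:prelim}. Lemma~\ref{lem:mom} says that a random determinant is within a factor $e^{O(n)}$ of its mean. Lemma~\ref{lem:cap} estimates that mean in terms of leverages.

\subsection{Control of $W$}\label{sec:unif}
Put
\[
R=P_v\big(M(t)^v+\eta\Id\big)^{-1/2},\qquad x_i=\sqrt{t_i}\,R^*\bxi_i,\qquad B=\eta R^*R .
\]
Then $B+\sum_i\E x_ix_i^*=\Id$ and $\E\|x_i\|^2=\ell_i^\eta(v,t)$. For $I\subset[n]$, let $F_I=\det(B+\sum_{i\in I}x_ix_i^*)$, and write $F=F_{[n]}$ and $a_i(u)=1+t_iu^*\bO_iu$.

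We parametrize the hyperplane $v^*u=r$ by $u=rv+Rw$ with $w\in\F^{N-1}$. Lebesgue measure is normalized so that $\int e^{-w^*Hw}dw=(\det H)^{-\beta}$ for $H\succ0$. The idea is to compare $W$ with the integral
\[
Y=\int\Phi(u)^\beta e^{-Q(u)}\,dw .
\]

\emph{Step 1: from the supremum to the integral.}
The quadratic part of $w\mapsto Q(u)$ is $w^*Hw$, where $H=B+\sum_ix_ix_i^*$. With the columns fixed, let $\zeta$ be the Gaussian vector with density $F^\beta e^{-\zeta^*H\zeta}$. For $u$ in the hyperplane,
\[
Q(u+R\zeta)=Q(u)+\psi(\zeta)+\zeta^*H\zeta,
\]
where $\psi$ is real-linear, so that $\E_\zeta\psi(\zeta)=0$. By Jensen's inequality,
\[
Y=F^{-\beta}e^{-Q(u)}\,\E_\zeta\big[\Phi(u+R\zeta)^\beta e^{-\psi(\zeta)}\big]
\ge F^{-\beta}e^{-Q(u)}\exp\big(\beta\,\E_\zeta\log\Phi(u+R\zeta)\big).
\]
The vector $u+R\zeta$ is Gaussian and $\E_\zeta a_i(u+R\zeta)\ge a_i(u)$. So \eqref{eq:one}, with $K=1$ and $\alpha=\frac12$, gives $\E_\zeta a_i(u+R\zeta)^{-\beta/2}\le4a_i(u)^{-\beta/2}$. By Jensen's inequality again,
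\[
\exp\big(\beta\,\E_\zeta\log a_i(u+R\zeta)\big)\ge a_i(u)^\beta/16 .
\]
The exponents in $\Phi$ lie in $[0,1]$, and therefore
\begin{equation}
W\le16^nF^\beta Y .
\label{eq:WY}
\end{equation}

\emph{Step 2: a moment of the integral.}
By Lemma~\ref{lem:cap}(ii) and the subadditivity of $x\mapsto x^\beta$,
\[
Y\le e^n\sum_{I\subset[n]}Y_I,\qquad Y_I=(\E F_I)^\beta\int e^{-Q(u)}\prod_{i\notin I}a_i(u)^\beta\,dw .
\]
Assumption~\ref{ass:sb} gives $a_i(u)^\beta\,\E e^{-t_i|\bxi_i^*u|^2}\le K$, which we apply for each $i\notin I$. What remains of $Q$ is a nonnegative quadratic function of $w$, whose quadratic part has determinant $F_I$. Completing the square, we get
\[
\E\big[Y_I\mid\bxi_i,\ i\in I\big]\le K^{n-|I|}\,(\E F_I/F_I)^\beta .
\]
The concavity of $x\mapsto x^\alpha$ and Lemma~\ref{lem:mom} now give $\E Y_I^\alpha\le(2K/(1-\alpha))^n$. Summing over $I$,
\begin{equation}
\E Y^\alpha\le\Big(\frac{4eK}{1-\alpha}\Big)^n .
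\label{eq:Y}
\end{equation}

\emph{Step 3: conclusion.}
Lemma~\ref{lem:cap}(i) gives $\E F\le1$. In the Gaussian case, Lemma~\ref{lem:mom} then gives $\E F^p\le(2p)^{pn}$. By \eqref{eq:WY} and H\"older's inequality,
\[
\E W^\gamma\le16^{n}(\E F^p)^{\beta\gamma/p}(\E Y^\alpha)^{\gamma/\alpha}.
\]
Together with \eqref{eq:Y}, this proves Proposition~\ref{prop:unif}.

\subsection{Construction of an almost null vector}\label{sec:null}
We construct a vector that is orthogonal to most columns with $t_i<1$ and has a small second moment on the other columns. Write $M=M(t)$ and put
\[
I=\{i:t_i<1\},\quad u_0=\sigma M^{-1}v,\quad R=P_v(M^v)^{-1/2},\quad
x_i=\sqrt{t_i}\,R^*\bxi_i,\quad y_i=\sqrt{t_i/\sigma}\;\bxi_i^*u_0 .
\]
Then $\sum_i\E x_ix_i^*=\Id$, $\E\|x_i\|^2=\ell_i(v,t)$ and $\sum_i\E|y_i|^2=1$. Since $R^*Mu_0=0$, every vector $u=u_0+\sqrt\sigma Rw$ satisfies
\begin{equation}
v^*u=1,\qquad u^*Mu=\sigma(1+\|w\|^2),\qquad\sqrt{t_i}\,\bxi_i^*u=\sqrt\sigma\,(y_i+x_i^*w).
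\label{eq:u}
\end{equation}

Let $\Delta=j+1-k$ and $b=\lceil\Delta/3\rceil-1$. Then $b<\Delta/3\le b+1$ and $0\le3b\le j$. Fix $z\ge1$. If at most $n$ independent nonnegative variables $Z_i$ satisfy $\sum_i\E Z_i\le1$, a union bound over sets of $b+1$ indices gives
\begin{equation}
\PP\big(\#\{i:Z_i>z/n\}>b\big)\le\frac{(n/z)^{b+1}}{(b+1)!}\le e^nz^{-\Delta/3}.
\label{eq:out}
\end{equation}

\emph{Step 1: truncation.}
Let $J_1=\{i\in I:|y_i|^2>z/n\}$. By \eqref{eq:out}, $|J_1|\le b$ except with probability $e^nz^{-\Delta/3}$. Let $y'\in\F^I$ have coordinates $y_i$ outside $J_1$ and $0$ on $J_1$. Then $\|y'\|^2\le z$.

\emph{Step 2: solving most of the equations.}
We claim that, except with probability $(CK)^nz^{-\Delta/15}$, there are $S\subset I$ and $w$, depending only on $(\bxi_i)_{i\in I}$, such that
\begin{equation}
|I\setminus S|\le j-2b,\qquad x_i^*w=-y_i'\ \ (i\in S),\qquad\|w\|\le z .
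\label{eq:S}
\end{equation}
Put $m=|I|-j+2b$. If $m\le0$, take $S=\emptyset$ and $w=0$. Otherwise let $G=(x_i^*x_l)_{i,l\in I}$ and
\[
D(z)=\det(\Id+zG)=\det\Big(\Id+z\sum_{i\in I}x_ix_i^*\Big)=\sum_re_r(G)z^r,
\]
where $e_r(G)$ is the sum of the principal minors of order $r$.

Suppose first that $e_m(G)\le e_{m-1}(G)/z$. By Newton's inequalities, $e_r(G)z^r$ is then nonincreasing for $r\ge m-1$. Hence
\begin{equation}
D(z)\le(n+1)z^{m-1}D(1).
\label{eq:badD}
\end{equation}
Parts (i) and (iii) of Lemma~\ref{lem:cap} give $\E D(1)\le2^n$ and $\E D(z)\ge e^{-n}z^{|I|-k}$. By H\"older's inequality and Lemma~\ref{lem:mom},
\[
\E\Big(\frac{D(1)}{D(z)}\Big)^{1/5}\le\big(\E D(1)\big)^{1/5}\big(\E D(z)^{-1/4}\big)^{4/5}\le(CK)^nz^{-(|I|-k)/5}.
\]
Now $|I|-k-(m-1)=\Delta-2b\ge\Delta/3$. By Markov's inequality, \eqref{eq:badD} has probability at most $(CK)^nz^{-\Delta/15}$.

Suppose next that $e_m(G)>e_{m-1}(G)/z$. If $|S|=m$ and the principal submatrix $G_S$ is invertible, the equations in \eqref{eq:S} have a solution $w_S$ with $\|w_S\|^2=(y'_S)^*G_S^{-1}y'_S$. Thus
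\[
\|w_S\|^2\det G_S=\det\big(G+y'(y')^*\big)_S-\det G_S .
\]
The right-hand side is nonnegative also when $G_S$ is singular. Summing over the sets with $G_S$ invertible, we get
\[
\sum_S\|w_S\|^2\det G_S\le e_m\big(G+y'(y')^*\big)-e_m(G)\le\|y'\|^2e_{m-1}(G)\le z^2e_m(G),
\]
where the middle inequality is seen in an eigenbasis of $G$. Since $\sum_S\det G_S=e_m(G)>0$, some $S$ has $\|w_S\|\le z$. This proves the claim.

\emph{Step 3: the remaining columns.}
Let $u=u_0+\sqrt\sigma Rw$, with $w$ as in \eqref{eq:S}. By \eqref{eq:u}, $\|u\|\ge1$ and $\bxi_i^*u=0$ for $i\in S\setminus J_1$. The columns outside $I$ are independent of $u$ and have weight one, so
\[
\sum_{i\notin I}u^*\bO_iu\le u^*Mu\le2\sigma z^2 .
\]
Apply \eqref{eq:out} conditionally on $(\bxi_i)_{i\in I}$. Except with probability $e^nz^{-\Delta/3}$, the set $J_2=\{i\notin I:|\bxi_i^*u|^2>2\sigma z^3/n\}$ has at most $b$ elements.

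We erase $J_1\cup(I\setminus S)\cup J_2$, which has at most $j$ elements. This yields
\[
\PP\big(n\lambda^{(j)}>2\sigma z^3\big)\le(CK)^nz^{-\Delta/15}.
\]
For $s\le\frac12$, take $z=(2s)^{-1/3}$ and use $\Delta\le n+1$. For $s>\frac12$, the asserted bound exceeds one. Proposition~\ref{prop:null} follows.

\appendices
\section{Preliminaries}\label{app:prelim}
The first lemma follows Barvinok's column-by-column argument \cite{BAR}.

\begin{lemma}\label{lem:mom}
Let $0<\alpha<1$ and $p\ge1$. Let $\bxi$ satisfy Assumption~\ref{ass:sb}, and let $f=f_0+\bxi^*A\bxi$ with $f_0>0$ and $A\succeq0$. Then
\begin{equation}
\E f^{-\alpha\beta}\le\frac{2K}{1-\alpha}(\E f)^{-\alpha\beta},
\label{eq:one}
\end{equation}
and $\E f^p\le(2p\,\E f)^p$ if $\bxi$ is Gaussian.

Let $F=\det(B+\sum_{i\in I}x_ix_i^*)$, where $B\succ0$ is deterministic and $x_i$ is a deterministic linear image of $\bxi_i$. Then
\[
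\E F^{-\alpha\beta}\le\Big(\frac{2K}{1-\alpha}\Big)^{|I|}(\E F)^{-\alpha\beta},
\]
and $\E F^p\le(2p)^{p|I|}(\E F)^p$ if the columns are Gaussian.
\end{lemma}

\begin{proof}
By diagonalizing $A$, we can write $\bxi^*A\bxi$ almost surely as a convex combination of variables $|u^*\bxi|^2$, each with mean $\mu=\E\,\bxi^*A\bxi$. By convexity and Assumption~\ref{ass:sb}, for $x>0$,
\[
\E e^{-xf}\le Ke^{-xf_0}(1+x\mu)^{-\beta}\le K(1+x\E f)^{-\beta}.
\]
Integrating against $x^{\alpha\beta-1}/\Gamma(\alpha\beta)$ gives
\[
\E f^{-\alpha\beta}\le K\frac{\Gamma(\beta-\alpha\beta)}{\Gamma(\beta)}(\E f)^{-\alpha\beta}.
\]
This implies \eqref{eq:one}, since $\Gamma(y)\le1/y$ on $(0,1]$ and $\beta\Gamma(\beta)\ge\frac12$. A Gaussian variable with mean $m$ and variance $\sigma^2$ has $L^{2p}$ norm at most $|m|+\sqrt{2p-1}\,\sigma\le\sqrt{2p(|m|^2+\sigma^2)}$. The bound on $\E f^p$ follows by Minkowski's inequality.

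For the determinant, $\E[F\mid\bxi_1,\dots,\bxi_i]$ has the form $f_0+\bxi_i^*A\bxi_i$, where $f_0>0$ and $A\succeq0$ depend only on the earlier columns. We apply the scalar bounds once for each $i\in I$, in decreasing order.
\end{proof}

The second lemma is an instance of the capacity inequalities of \cite{GUR,AOG,SV}, combined with the formula for expected determinants in \cite{MSS}. We include its proof.

\begin{lemma}\label{lem:cap}
Let $x_1,\dots,x_n$ be independent square integrable vectors, with $A_i=\E x_ix_i^*$, $\ell_i=\tr A_i$ and $\sum_iA_i\preceq\Id$.
\begin{enumerate}
\item[(i)] For $B\succ0$, $\E\det(B+\sum_ix_ix_i^*)\le\det(B+\sum_iA_i)$.
\item[(ii)] If $B=\Id-\sum_iA_i\succ0$ and all $\ell_i\le1$, then for all $a_1,\dots,a_n>0$,
\[
\prod_ia_i^{1-\ell_i}\le e^n\sum_{I\subset[n]}\E\det\Big(B+\sum_{i\in I}x_ix_i^*\Big)\prod_{i\notin I}a_i .
\]
\item[(iii)] For $z>0$, $\E\det(\Id+z\sum_ix_ix_i^*)\ge e^{-n}z^{\sum_i\min(\ell_i,1)}$.
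\end{enumerate}
\end{lemma}

\begin{proof}
For $B\succ0$, let $g(y)=\det(B+\sum_iy_iA_i)$. Its coefficients are nonnegative by the Cauchy--Binet formula. Let $g_S$ be the coefficient of $\prod_{i\in S}y_i$. For every square matrix $H$,
\[
\E\det(H+x_ix_i^*)=(1+\partial_{y_i})\det(H+y_iA_i)\big|_{y_i=0}.
\]
By independence, it follows that
\begin{equation}
\E\det\Big(B+z\sum_{i\in I}x_ix_i^*\Big)=\sum_{S\subset I}g_Sz^{|S|}.
\label{eq:edet}
\end{equation}
This gives (i). We next show that, for $\theta\in[0,1]^n$ and $a_i>0$,
\begin{equation}
\sum_Sg_S\prod_{i\notin S}a_i\ \ge\ e^{-n}\prod_ia_i^{1-\theta_i}\ \inf_{y>0}\frac{g(y)}{\prod_iy_i^{\theta_i}} .
\label{eq:cap}
\end{equation}

Call a polynomial stable if it has no zero with all $\Im y_i>0$. The polynomial $g$ is stable, because at such a point a null vector of $B+\sum_iy_iA_i$ would be annihilated by every $A_i$, and then by $B$. Put $g^{(0)}=g$ and $g^{(i)}=(a_i+\partial_{y_i})g^{(i-1)}|_{y_i=0}$. These polynomials have nonnegative coefficients and a positive constant term, and $g^{(n)}$ is the left-hand side of \eqref{eq:cap}.

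They are also stable. Indeed, if $f$ is stable, then $\partial_{y_i}f/f$ is either zero or has negative imaginary part when all $\Im y_l>0$, so $(a_i+\partial_{y_i})f$ is stable. By Hurwitz's theorem, giving a real value to a variable produces a polynomial that is stable or zero.

Fix $y_{i+1},\dots,y_n>0$, and let $f(y_i)=g^{(i-1)}(y_i,\dots,y_n)$. This polynomial is real and stable, so all its roots are real and negative. Hence $f(y)\le f(0)e^{\rho y}$ for $y>0$, where $\rho=f'(0)/f(0)$. Take $y=1/\rho$, or let $y\to\infty$ if $\rho=0$. With the convention $0^0=1$, we get
\[
a_i^{1-\theta_i}\inf_{y>0}\frac{f(y)}{y^{\theta_i}}\le e\,f(0)\,a_i^{1-\theta_i}\rho^{\theta_i}\le e\,f(0)(a_i+\rho)=e\,g^{(i)}(y_{i+1},\dots,y_n).
\]
Iterating over $i$ proves \eqref{eq:cap}.

Finally, let $q(y)=\det(\Id-\sum_iA_i+\sum_iy_iA_i)$. It has nonnegative coefficients, $q({\bf 1})=1$ and $\partial_{y_i}q({\bf 1})=\ell_i$. The weighted arithmetic--geometric mean inequality gives $q(y)\ge\prod_iy_i^{\ell_i}$. In (ii) we have $g=q$, and we apply \eqref{eq:cap} with $\theta_i=\ell_i$, followed by \eqref{eq:edet}. In (iii) we take $B=\Id$ and $\theta_i=\min(\ell_i,1)$. Then $g(y)=q({\bf 1}+y)\ge\prod_iy_i^{\theta_i}$, and we apply \eqref{eq:cap} with $a_i=1/z$, followed by \eqref{eq:edet}.
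\end{proof}

\section{Proof of Theorem \ref{th:hall}}\label{app:hall}
The Borel--Cantelli lemma gives (iv)$\Rightarrow$(i), and Fatou's lemma gives (i)$\Rightarrow$(ii). Put $w=\max(1,w_{\max})$. We may restrict attention to $0<\delta<1$. Let $H(V)$ denote the set of indices in \eqref{eq:hall}.

\emph{Proof of (ii)$\Rightarrow$(iii).}
Suppose that a subspace $V$ of dimension $d\ge1$ violates \eqref{eq:hall}. Let $m=\lceil\sqrt\delta\,d\rceil\le d$, and fix $S\subset H(V)$ with $|S|=\min(|H(V)|,d-m)$. Then $|H(V)\setminus S|\le m+\delta n$. Choose a subspace $U\subset V$ of dimension $m$ that is orthogonal to the columns in $S$ and depends only on them.

We have $nm\lambda^{(0)}\le\sum_{i\notin S}\|\Pi_U\bxi_i\|^2$. The terms with $i\in H(V)$ have mean at most $wm$, and the others have mean at most $\delta d$. Therefore
\[
\E\lambda^{(0)}\le\Big(\frac mn+\delta\Big)w+\frac{\delta d}m\le\Big(\sqrt\delta+\delta+\frac1n\Big)w+\sqrt\delta .
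\]
If (iii) fails, then for every $\delta$ this holds for infinitely many $n$. So (ii) fails.

\emph{Proof of (iii)$\Rightarrow$(iv).}
Put $R=16w/\delta^3$, $m=\lceil4/\delta\rceil$ and $\epsilon=\delta^2R^{-m}/8$. We show that \eqref{eq:hall} implies
\begin{equation}
\Lambda_{\delta n/5}\ge\epsilon .
\label{eq:goal}
\end{equation}
Then (iv) follows from \eqref{eq:lower} with $j=0$. Note that \eqref{eq:hall} forces $\sum_i\bO_i\succ0$. By \eqref{eq:facts}, it suffices to prove that $\df(v,t)\ge\delta n/4$ whenever $M=M(t)$ satisfies $\lambda_1(M)\le\epsilon n$.

Let $V_x$ be the span of the eigenvectors of $M$ with eigenvalue at most $xn$. Among the $m$ numbers $x=\epsilon,\epsilon R,\dots,\epsilon R^{m-1}$, one satisfies
\[
\dim V_{Rx}\le\dim V_x+N/m\le\dim V_x+\delta n/4 .
\]
Fix this $x$, and let $d=\dim V_x\ge1$. Since $\tr M\Pi_{V_x}\le xnd$, we have $\sum_{i\in H(V_x)}t_i\le xn/\delta$. So at most $\delta n/4$ of these weights exceed $4x/\delta^2$. By \eqref{eq:hall}, there is a set $I$ with
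\[
|I|\ge d+3\delta n/4,\qquad t_i\le4x/\delta^2<1\quad(i\in I).
\]

The matrix $M_I=\sum_{i\in I}t_i\bO_i$ satisfies $M_I\preceq M$ and $\|M_I\|\le4xwn/\delta^2$. We compute $\tr M_IM^{-1}$ in an eigenbasis of $M$. Each eigenvector in $V_{Rx}$ contributes at most $1$, and each of the others at most $4w/(\delta^2R)=\delta/4$. By \eqref{eq:facts},
\[
\df(v,t)\ge|I|-\tr M_IM^{-1}\ge\Big(d+\frac{3\delta n}4\Big)-\Big(d+\frac{\delta n}2\Big)=\frac{\delta n}4 .
\]
This proves \eqref{eq:goal}. We used \eqref{eq:hall} only for $V_x$, which is a coordinate subspace when the $\bO_i$ are diagonal.

\section{Proofs of the sharpness statements}\label{app:sharp}
\begin{proof}[Proof of Corollary \ref{cor:exp}]
If $\kappa\le0$, some subspace $V$ has $n(V)<\dim V$, and almost surely it contains a nonzero vector orthogonal to all the columns. Now let $\kappa\ge1$.

Rado's theorem \cite{RADO} states that, for subspaces $(E_i)_{i\in S}$, the largest rank of a family with one vector in each $E_i$ equals
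\[
\min_{I\subset S}\Big(|S\setminus I|+\dim\sum_{i\in I}E_i\Big).
\]
Apply it to the ranges $E_i$ of the $\bO_i$, with $S=[n]\setminus J$ and $|J|\le\kappa-1$. If $V=(\sum_{i\in I}E_i)^\perp$ is nonzero, then $|S\setminus I|\ge n(V)-|J|\ge\dim V$. So the minimum is $N$. Some $N\times N$ minor of the surviving columns is thus a nonzero polynomial in independent standard Gaussian variables, and $\lambda^{(\kappa-1)}>0$ almost surely.

Letting $s\to0$ in \eqref{eq:upper}, with $j=\kappa-1$, shows that $\Lambda_k>0$ for $k<\kappa$. Then \eqref{eq:lowerG}, with $j=0$, $k\uparrow\kappa$ and $\epsilon\downarrow0$, shows that the lower limit of $\log\PP(\lambda^{(0)}\le x)/\log x$ is at least $\beta\kappa$.

Conversely, take $V\ne\{0\}$ with $n(V)=\dim V+\kappa-1$. Choose a unit vector $u\in V$ orthogonal to $\dim V-1$ of the $n(V)$ columns concerned, and depending only on them. Given $u$, the other $\kappa$ products $\bxi_i^*u$ are independent centered Gaussian variables of bounded variance. For $x\le1$, they all satisfy $|\bxi_i^*u|^2\le x$ with probability at least $ax^{\beta\kappa}$, where $a>0$ does not depend on $x$. On this event $\lambda^{(0)}\le x$.
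\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
Let $d=4(j+1)$, so that $N=dL+1$ and $n=4dL$. Label the canonical basis as $e_0$ and $e_{q,l}$, with $q\in[d]$ and $l\in[L]$, and put $e_{q,0}=e_0$. Let $b_1=(e^{-L/4}/d)^{1/2}$, and $b_l=1$ for $l\ge2$. Let $g_{q,l}$ be independent standard complex Gaussian variables, and let $T>0$.

The first $dL$ columns, which we call links, form $d$ chains indexed by $q$. They are
\[
T(b_lg_{q,l}e_{q,l-1}-e_{q,l})\ \text{ in the first model},\qquad
T(b_le_{q,l-1}-g_{q,l}e_{q,l})\ \text{ in the second}.
\]
In both models, the second-moment matrix of this link is $T^2(b_l^2e_{q,l-1}e_{q,l-1}^*+e_{q,l}e_{q,l}^*)$. The other $3dL$ columns are standard Gaussian vectors in $e_0^\perp$. We write vectors as $u=u_0e_0+w$ with $w\perp e_0$.

In the first model, take the vector $u$ with $u_0=1$ that is orthogonal to all the links. Its coordinates satisfy $|u_{q,l}|=b_1\prod_{r\le l}|g_{q,r}|$. Since $\|u\|\ge1$,
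\[
\E\lambda^{(0)}\le\E\|w\|^2=dLb_1^2=Le^{-L/4}.
\]

In the second model, call the chain $q$ good if $\prod_l|g_{q,l}|^2\le e^{-L/4}$. By Markov's inequality, a chain fails to be good with probability at most $(e^{1/16}\Gamma(5/4))^L\le0.97^L$. So at least $d/2$ chains are good, except with probability $2(0.97)^L$. In that case, at least $d/4$ good chains remain intact after any $j$ erasures. If $u$ is orthogonal to the surviving links, each such chain has $|u_{q,L}|^2\ge|u_0|^2/d$. Hence $\|w\|^2\ge\|u\|^2/5$.

Next apply \eqref{eq:wmin} and \eqref{eq:lower}, with $k=dL$, to the $dL\times3dL$ standard Gaussian block. Except with probability $e^{-L}$, its surviving columns satisfy $\sum_i|\bxi_i^*w|^2\ge c_0n\|w\|^2$ for all $w$ and all sets of at most $j$ erasures, where $c_0>0$ is absolute.

As $T\to\infty$, $\lambda^{(j)}$ increases to the minimum of $\frac1n\sum_{i\notin J}|\bxi_i^*u|^2$ over $|J|\le j$ and unit vectors $u$ orthogonal to the surviving links. We have shown that this limit is at least $c_0/5$, except with probability $3(0.97)^L$. For a sufficiently large deterministic $T$, therefore, $\PP(\lambda^{(j)}\ge c_0/10)\ge1-4(0.97)^L$.
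\end{proof}

\end{document}
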